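\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}

\title{The Erd\H{o}s--Gy\'arf\'as Conjecture for\\ cubic claw-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every graph of minimum degree at least 3 has a cycle whose length $\ell$ satisfies $2\ell\leq 2^j<3\ell$ for some integer $j$. This settles a conjecture of Salehi Nowbandegani, Esfandiari, Shirdareh Haghighi, and Bibak, and it implies that every cubic claw-free graph has a cycle whose length is a power of two.
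\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. We write $\C(G)$ for the \emph{cycle spectrum} of $G$, which consists of all $\ell$ such that $G$ has a cycle of length $\ell$. Its largest element is the \emph{circumference} of $G$. The Erd\H{o}s--Gy\'arf\'as Conjecture~\cite{erdos} asserts that $\C(G)$ contains a power of two whenever $G$ has minimum degree at least~3. Liu and Montgomery~\cite{liu} proved this for graphs whose average degree exceeds a large constant. The conjecture is also known for 3-connected cubic planar graphs~\cite{heckman} and for $P_{10}$-free graphs~\cite{hu}, and Ducoffe and Dumitru~\cite{ducoffe} recently verified it for cubic graphs on at most 48 vertices.

A graph is \emph{claw-free} if it has no induced $K_{1,3}$. Hobbs asked whether the conjecture holds for claw-free graphs, and Daniel and Shauger~\cite{daniel} showed that it holds for the planar ones. Improving on a result of Shauger~\cite{shauger}, Salehi Nowbandegani, Esfandiari, Shirdareh Haghighi, and Bibak~\cite{salehi} proved it for claw-free graphs of minimum degree at least~4. In the cubic claw-free case they showed that a counterexample needs at least 114 vertices, and they reduced this case to a statement about all cubic graphs. We include their reduction, together with its converse.

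\begin{proposition}\label{prop}
The Erd\H{o}s--Gy\'arf\'as Conjecture holds for cubic claw-free graphs if and only if for every cubic graph $H$ there are $\ell\in\C(H)$ and $j\in\N$ with $2\ell\leq 2^j<3\ell$.
\end{proposition}
\begin{proof}
For a cubic graph $H$, let $H^*$ be the cubic claw-free graph in which each vertex of $H$ is expanded into a triangle. Only three edges leave each of these triangles, so every other cycle of $H^*$ passes through each triangle at most once, using one or two of its edges. Hence $\C(H^*)$ consists of 3 and the integers in the intervals $[2\ell,3\ell]$ with $\ell\in\C(H)$. Note that $3\ell$ is never a power of two.

It remains to show that every cubic claw-free graph $G$ without 4-cycles is of the form $H^*$. Every vertex of $G$ lies in a triangle. Two triangles with a common vertex would share an edge and yield a 4-cycle, and so would two disjoint triangles joined by two edges. Thus contracting all triangles gives a simple cubic graph $H$ with $G=H^*$.
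\end{proof}

The authors of~\cite{salehi} conjectured that every cubic graph has a cycle as in Proposition~\ref{prop}. Our main theorem confirms this, even without the assumption of regularity.

\begin{theorem}\label{thm:main}
If $G$ is a graph of minimum degree at least 3, then there are $\ell\in\C(G)$ and $j\in\N$ with $2\ell\leq 2^j<3\ell$.
\end{theorem}

\begin{corollary}\label{cor}
Every cubic claw-free graph has a cycle whose length is a power of two.
\end{corollary}

Together with the result of~\cite{salehi} for minimum degree at least 4, this proves the Erd\H{o}s--Gy\'arf\'as Conjecture for all regular claw-free graphs. We do not settle the remaining case of Hobbs's question, in which vertices of degree 3 and of degree 4 both occur.

A counterexample to Theorem~\ref{thm:main} has no cycle length in any of the intervals $[2^j/3,2^j/2]$, so the problem is one about gaps in the cycle spectrum. Merker~\cite{merker} showed that a 3-connected cubic planar graph of circumference at least $k$ has a cycle length in $[k,2k+9]$. Cui and Lo~\cite{cui} shortened this interval to $[k,2k+3]$ and extended the result to all 3-connected planar graphs. Graphs of large girth show that nothing of this kind holds without planarity. However, something can still be said when $k$ is close to the circumference.

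We call a graph $G$ \emph{almost 3-connected} if
\begin{description}
\item[(I)] $G$ is 2-connected and has at most three vertices of degree 2, no two of which are adjacent,
\item[(II)] and $G$ is not the union of two edge-disjoint subgraphs which both contain a cycle and have at most two vertices in common.
\end{description}
Every 3-connected graph is almost 3-connected.

\begin{theorem}\label{thm:gap}
If $k\geq 4$ is even and $G$ is an almost 3-connected graph whose circumference is greater than $k$ and less than $4k/3$, then $\C(G)$ intersects $[k/3,k/2]\cup[2k/3,k]$.
\end{theorem}

We prove Theorem~\ref{thm:gap} in Section~2 and deduce Theorem~\ref{thm:main} in Section~3. The starting point is the idea behind Merker's proof~\cite{merker}: a gap divides the cycles into short and long ones, gluing on a small cycle cannot turn a short cycle into a long one, and an extremal long cycle bounds a face. As a substitute for faces we reroute a cycle so as to enlarge one of its bridges. This technique is due to Tutte~\cite{tutte} and was developed by Thomassen and Toft~\cite{toft}, and Bondy and Vince~\cite{bondy} applied it to cycle lengths. The new difficulty is that our gap only has ratio $3/2$, so a long cycle may split into two short ones. The interval $[k/3,k/2]$ serves only to control such splittings, and we expect that it can be omitted.

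\begin{conjecture}
If $k\geq 4$ is even and $G$ is a 3-connected graph whose circumference is greater than $k$ and less than $4k/3$, then $\C(G)\cap[2k/3,k]\neq\emptyset$.
\end{conjecture}

\section{Proof of Theorem~\ref{thm:gap}}

Throughout this section we assume that $G$ and $k$ form a counterexample to Theorem~\ref{thm:gap}. We write $|P|$ for the number of edges of a subgraph $P$. Let $a$ be the largest integer less than $2k/3$, so $a\geq 2$ and $3a\leq 2k-1$. Each cycle of $G$ has length at most $a$, in which case we call it \emph{short}, or at least $k+1$, in which case we call it \emph{long}. Since $4k/3<2k-a$, we have
\begin{align}\label{eq:top}
|D|\leq 2k-a-1\qquad\text{for every cycle $D$ of $G$.}
\end{align}

Let $C$ be a cycle of $G$. A \emph{bridge} of $C$ is either a chord of $C$, or a component of $G-V(C)$ together with all edges joining it to $C$. The ends of these edges belong to the bridge, and its vertices on $C$ are its \emph{attachments}. By (I), every bridge has at least two attachments. Two bridges \emph{cross} if there are distinct vertices $u_1,v_1,u_2,v_2$ in this order on $C$ such that $u_1,u_2$ are attachments of one bridge and $v_1,v_2$ are attachments of the other.

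An \emph{ear} is a path which joins two distinct vertices of $C$ and has no other vertex and no edge in $C$. Any two attachments of a bridge are joined by an ear in that bridge, and ears in different bridges are internally disjoint. We refer to subpaths of $C$ as \emph{arcs}. If $C$ is long, then an ear $P$ is \emph{splitting} if both cycles of $C\cup P$ containing $P$ are short.

Our first lemma provides the cycle which plays the role of a long face.

\begin{lemma}\label{lem:bridge}
There are a long cycle $C$ and a bridge $M$ of $C$ with the following properties, where $X$ is the set of vertices of $C$ which have degree at least 3 in $G$ and are not attachments of $M$.
\begin{description}
\item[(A)] Every $x\in X$ is an end of a splitting ear which is not contained in $M$.
\item[(B)] If $x,y\in X$ are distinct and not joined by a splitting ear, then there are splitting ears starting at $x$ and $y$, respectively, which are internally disjoint or end at the same vertex.
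\end{description}
\end{lemma}
\begin{proof}
A \emph{chain} of a cycle is a non-empty sequence $B_1,\ldots,B_n$ of distinct bridges in which every bridge except $B_1$ crosses an earlier one. By (I), the graph $G$ is not a cycle, so every cycle has a chain. Choose a long cycle $C$ and a chain of $C$ such that $(|B_1|,\ldots,|B_n|)$ is lexicographically largest, where a sequence is larger than its proper initial parts. Let $M=B_1$, and let $Z_i$ be the set of all attachments of $B_1,\ldots,B_i$.

We first show that $Z_n$ contains every vertex of $C$ of degree at least 3. Otherwise such a vertex is an interior vertex of an arc $J$ which meets $Z_n$ precisely in its two ends. Let $G_1$ be the union of $J$ and all bridges with an attachment in the interior of $J$, and let $G_2$ be the union of the complementary arc and all other bridges. The graph $G_2$ contains $B_1$ and hence a cycle. If all bridges in $G_1$ had all their attachments on $J$, then $G_1$ and $G_2$ would contradict (II). So some bridge $B$ has an attachment $u$ in the interior of $J$ and an attachment $v$ outside $J$.

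The bridge $B$ is not in the chain, so by maximality it crosses no $B_i$. Hence each $B_i$ has all its attachments on one of the two arcs between $u$ and $v$, and this arc is unique because $u\notin Z_n$. Bridges belonging to different arcs do not cross, so all of $Z_n$ lies on one arc. This is a contradiction, since the ends of $J$ are interior vertices of different arcs.

Next we prove the following statement.
\begin{itemize}
\item[$(*)$] Let $i\geq 2$, let $P$ be an ear in $B_i$ with an end $x\notin Z_{i-1}$, and let $R$ be an arc with the same ends as $P$. If an interior vertex of $R$ is in $Z_{i-1}$, then the cycle $C'$ obtained from $C$ by replacing $R$ with $P$ is short.
\end{itemize}
Suppose $C'$ is long. Let $j<i$ be minimal such that $B_j$ has an attachment in the interior of $R$. Then $B_1,\ldots,B_{j-1}$ are bridges of $C'$, with the same attachments in the same cyclic order. Moreover, $B_j\cup R$ is contained in a further bridge $B_j'$ of $C'$, and $|B_j'|>|B_j|$. Thus it suffices to show that $B_1,\ldots,B_{j-1},B_j'$ is a chain of $C'$. This is clear if $j=1$.

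If $j\geq 2$, then there are distinct vertices $u_1,v_1,u_2,v_2$ in this order on $C$, where $u_1,u_2$ are attachments of $B_j$ and $v_1,v_2$ are attachments of some $B_h$ with $h<j$. As $v_1$ and $v_2$ are not interior vertices of $R$, one of the two arcs between them contains $R$. The vertex $x$ is in the interior of this arc because $x\notin Z_{i-1}$. At most one of $u_1,u_2$ is in the interior of $R$, and if there is one, we replace it with $x$. The resulting four vertices show that $B_j'$ and $B_h$ cross on $C'$. This proves $(*)$.

For each $i\geq 2$ we now fix distinct vertices $u_1^i,v_1^i,u_2^i,v_2^i$ in this order on $C$ such that $u_1^i,u_2^i$ are attachments of $B_i$ and $v_1^i,v_2^i\in Z_{i-1}$. Let $x\in X$ and let $i=i(x)\geq 2$ be minimal with $x\in Z_i$. By $(*)$, applied to both arcs, every ear in $B_i$ from $x$ to the other component of $C-v_1^i-v_2^i$ is splitting. Let $P_x$ be such an ear which ends at $u_1^i$ or $u_2^i$. This proves (A).

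Finally, let $x,y\in X$ be as in (B). If $i(x)\neq i(y)$, then $P_x$ and $P_y$ are internally disjoint. If $i(x)=i(y)=i$, then $x$ and $y$ lie in the same component of $C-v_1^i-v_2^i$, since no splitting ear joins them. So $P_x$ and $P_y$ end at the same vertex.
\end{proof}

From now on we fix $C$, $M$, and $X$ as in Lemma~\ref{lem:bridge}. The attachments of $M$ divide $C$ into arcs which we call \emph{segments}. Let $t=a-k/2$ and note that
\begin{align}\label{eq:t}
3t\leq \frac{k}{2}-1\,.
\end{align}
Suppose $P$ is a splitting ear and $R,R'$ are the two arcs between its ends. Since $|R'|+|P|\leq a$, we have $|R|=|C|-|R'|\geq k+2-a>k/3$. No cycle has its length in $[k/3,k/2]$, so
\begin{align}\label{eq:medium}
\frac{k}{2}+1\leq |R|+|P|\leq a=\frac{k}{2}+t\,.
\end{align}
In particular, $t\geq 1$ whenever $X\neq\emptyset$. By (\ref{eq:t}) we also have
\begin{align}\label{eq:arc}
|R|\geq k+2-a=\frac{k}{2}+2-t\geq 2t+3\,.
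\end{align}
The narrow range in (\ref{eq:medium}) forces splitting ears to cross if they start about $t$ edges apart. We use this to bound the length of a segment.

\begin{lemma}\label{lem:segment}
Any two vertices of $X$ on a segment $I$ have distance at most $t-1$ in $I$.
\end{lemma}
\begin{proof}
Suppose not. Every interior vertex of $I$ which is not in $X$ has degree 2, and no two of these are adjacent. Hence there are $x,y\in X$ on $I$ whose distance $d$ in $I$ is $t$ or $t+1$. By (\ref{eq:arc}), no splitting ear joins $x$ and $y$. Let $P_x$ and $P_y$ be the ears given by (B), and let $x'$ and $y'$ be their other ends.

Orient $C$ such that the arc from $x$ to $y$ lies in $I$. For $v\in\{x,y\}$, let $s_v$ be the length of the arc from $v$ to $v'$, and set
$$\alpha_v=s_v+|P_v|\,,\qquad \beta_v=|C|-s_v+|P_v|\,.$$
By (\ref{eq:medium}), these four numbers lie in $[k/2+1,k/2+t]$. Therefore
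$$2(s_x-s_y)=(\alpha_x-\alpha_y)+(\beta_y-\beta_x)\leq 2(t-1)<2d\,.$$
Together with (\ref{eq:arc}) this gives $0<d<s_x<d+s_y<|C|$. So $x,y,x',y'$ are distinct and occur in this order on $C$. By (B), the ears $P_x$ and $P_y$ are disjoint. Together with the arcs from $y$ to $x'$ and from $y'$ to $x$, they form a cycle of length
$$|P_x|+|P_y|+(s_x-d)+(|C|-d-s_y)=\alpha_x+\beta_y-2d\,.$$
This is at most $(k+2t)-2t=k$ and at least $(k+2)-2(t+1)=2k-2a>a$. Thus the cycle is neither short nor long, a contradiction.
\end{proof}

Next we show that the cycles formed by a segment and an ear in $M$ are too small to carry a short cycle across the gap.

\begin{lemma}\label{lem:small}
Let $I$ be a segment with at most one interior vertex of degree 2. If $Q$ is an ear in $M$ joining the ends of $I$, then $|I|+|Q|\leq k-a+2$.
\end{lemma}
\begin{proof}
Replacing $I$ with $Q$ in $C$ yields a cycle. By (\ref{eq:top}) and $|C|\geq k+1$, we have
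\begin{align}\label{eq:gain}
|Q|-|I|\leq k-a-2\,.
\end{align}
This proves the lemma if $|I|\leq 2$, so assume $|I|\geq 3$. We can then name the ends $z,z'$ of $I$ such that the neighbour $x$ of $z$ on $I$ is in $X$. Some vertex of $X$ on $I$ has distance at most 2 from $z'$ in $I$, so Lemma~\ref{lem:segment} gives
\begin{align}\label{eq:I}
|I|\leq 1+(t-1)+2=t+2\,.
\end{align}

By (A) there is a splitting ear $P$ which starts at $x$ and is not contained in $M$. By (\ref{eq:arc}) and (\ref{eq:I}), its other end is not on $I$. Let $D$ be the cycle of $C\cup P$ which contains $P$ and $z'$. This cycle contains the path $I-z$ and avoids both $z$ and the interior of $Q$. Replacing $I-z$ with the edge $xz$ followed by $Q$, we obtain a cycle $D'$ with
$$|D'|=|D|+|Q|-|I|+2\,.$$
Since $|D|\leq a$, inequality (\ref{eq:gain}) implies $|D'|\leq k$. Hence $D'$ is short, that is, $|D'|\leq k/2+t$. On the other hand, $|D|\geq k/2+1$ by (\ref{eq:medium}), and therefore $|Q|-|I|\leq t-3$. Now (\ref{eq:I}) and (\ref{eq:t}) yield
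$$|I|+|Q|\leq 2(t+2)+(t-3)=3t+1\leq\frac{k}{2}\,.$$
As $I\cup Q$ is a cycle, its length is not in $[k/3,k/2]$. Thus $|I|+|Q|<k/3<k-a$.
\end{proof}

To finish the proof, we glue these small cycles together one at a time.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $z_0,\ldots,z_{m-1}$ be the attachments of $M$ in cyclic order, where $m\geq 2$. Set $z_m=z_0$ and let $I_i$ be the segment from $z_{i-1}$ to $z_i$. By (I), at most one segment has two or more interior vertices of degree 2. We may therefore choose $z_0$ such that Lemma~\ref{lem:small} applies to $I_1,\ldots,I_{m-1}$.

Let $T$ be a tree in $M$ which has every attachment of $M$ as a leaf, and let $T_{i,j}$ be the path in $T$ between $z_i$ and $z_j$. For $i\in\{1,\ldots,m-1\}$ we consider the cycle
$$D_i=I_1\cup\ldots\cup I_i\cup T_{0,i}\,.$$
By Lemma~\ref{lem:small} we have $|D_1|\leq k-a+2\leq k$, so $D_1$ is short. Suppose $1\leq i\leq m-2$ and $D_i$ is short. The edge of $T$ incident with $z_i$ lies in both $T_{0,i}$ and $T_{i,i+1}$, so $|T_{0,i+1}|\leq|T_{0,i}|+|T_{i,i+1}|-2$. By Lemma~\ref{lem:small},
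$$|D_{i+1}|\leq |D_i|+|I_{i+1}|+|T_{i,i+1}|-2\leq a+(k-a+2)-2=k\,,$$
and hence $D_{i+1}$ is short as well. By induction $D_{m-1}$ is short, so
$$a\geq|D_{m-1}|\geq |C|-|I_m|+1\geq k+2-|I_m|\,.$$
Thus $|I_m|\geq k+2-a>2$, and so $I_m$ contains a vertex of $X$. In particular $t\geq 1$. By (I) and Lemma~\ref{lem:segment}, we have $|I_m|\leq 2+(t-1)+2=t+3$. However, (\ref{eq:t}) gives $|I_m|\geq k+2-a\geq 2t+3$, a contradiction.
\end{proof}

\section{Graphs of minimum degree at least 3}

It remains to remove the connectivity assumption, which we do by passing to a minimal subgraph.

\begin{lemma}\label{lem:subgraph}
Every triangle-free graph $G$ of minimum degree at least 3 has an almost 3-connected subgraph.
\end{lemma}
\begin{proof}
Call a graph \emph{good} if it contains a cycle and has at most three vertices of degree less than 3. The graph $G$ is good, so it has a minimal good subgraph $H$. Deleting a vertex of degree at most 1 from a good graph leaves a good graph. Hence $H$ has minimum degree at least 2.

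Suppose $H$ is the union of edge-disjoint subgraphs $H_1$ and $H_2$ which both contain a cycle and share at most two vertices. We may assume that $V(H_1)\setminus V(H_2)$ contains at most one vertex of degree 2 in $H$. The vertices in this set have the same degree in $H_1$ as in $H$. So $H_1$ is good, contrary to the minimality of $H$. This proves (II). It follows that $H$ is 2-connected, since every endblock of $H$ contains a cycle.

Finally, suppose $u$ and $v$ are adjacent vertices of degree 2 in $H$. Their other neighbours $u'$ and $v'$ are distinct because $H$ is triangle-free. The graph $H-u-v$ has at most three vertices of degree less than 3, so by minimality it is a forest. It has no isolated vertices and no leaves other than $u'$ and $v'$, so it is a path from $u'$ to $v'$. Thus $H$ is a cycle on at least four vertices, which is not good. This proves (I).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
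Suppose $G$ is a counterexample. As $2^j/3$ is never an integer, this means that
\begin{align}\label{eq:gaps}
\C(G)\cap[2^j/3,2^j/2]=\emptyset\qquad\text{for every $j\in\N$.}
\end{align}
The case $j=3$ shows that $G$ has girth at least 5. By Lemma~\ref{lem:subgraph}, it has an almost 3-connected subgraph $H$. Let $c\geq 5$ be the circumference of $H$, and let $k\geq 4$ be the power of two with $k<c\leq 2k$. Applying (\ref{eq:gaps}) with $2^j=4k$ gives $c<4k/3$. By Theorem~\ref{thm:gap}, the graph $H$ has a cycle whose length is in $[k/3,k/2]$ or in $[2k/3,k]$. This contradicts (\ref{eq:gaps}) for $2^j=k$ or $2^j=2k$.
\end{proof}

Corollary~\ref{cor} now follows from Proposition~\ref{prop}.

\begin{thebibliography}{99}

\bibitem{bondy}
J.~A. Bondy and A.~Vince, Cycles in a graph whose lengths differ by one or two, \emph{J. Graph Theory} 27 (1998), 11--15.

\bibitem{cui}
Q.~Cui and O.-H.~S. Lo, Tight gaps in the cycle spectrum of 3-connected planar graphs, \emph{SIAM J. Discrete Math.} 35 (2021), 2039--2048.

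\bibitem{daniel}
D.~Daniel and S.~E. Shauger, A result on the Erd\H{o}s--Gy\'arf\'as conjecture in planar graphs, \emph{Congr. Numer.} 153 (2001), 129--139.

\bibitem{ducoffe}
G.~Ducoffe and B.~Dumitru, Towards a more structured search for Erd\H{o}s--Gy\'arf\'as counter-examples, arXiv:2609.28594 (2026).

\bibitem{erdos}
P.~Erd\H{o}s, Some old and new problems in various branches of combinatorics, \emph{Discrete Math.} 165/166 (1997), 227--231.

\bibitem{heckman}
C.~C. Heckman and R.~Krakovski, Erd\H{o}s--Gy\'arf\'as conjecture for cubic planar graphs, \emph{Electron. J. Combin.} 20(2) (2013), P7.

\bibitem{hu}
Z.~Hu and C.~Shen, Erd\H{o}s--Gy\'arf\'as conjecture for $P_{10}$-free graphs, arXiv:2308.05675 (2023).

\bibitem{liu}
H.~Liu and R.~Montgomery, A solution to Erd\H{o}s and Hajnal's odd cycle problem, \emph{J. Amer. Math. Soc.} 36 (2023), 1191--1234.

\bibitem{merker}
M.~Merker, Gaps in the cycle spectrum of 3-connected cubic planar graphs, \emph{J. Combin. Theory Ser. B} 146 (2021), 68--75.

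\bibitem{salehi}
P.~Salehi Nowbandegani, H.~Esfandiari, M.~H. Shirdareh Haghighi, and K.~Bibak, On the Erd\H{o}s--Gy\'arf\'as conjecture in claw-free graphs, \emph{Discuss. Math. Graph Theory} 34 (2014), 635--640.

\bibitem{shauger}
S.~E. Shauger, Results on the Erd\H{o}s--Gy\'arf\'as conjecture in $K_{1,m}$-free graphs, \emph{Congr. Numer.} 134 (1998), 61--65.

\bibitem{toft}
C.~Thomassen and B.~Toft, Non-separating induced cycles in graphs, \emph{J. Combin. Theory Ser. B} 31 (1981), 199--224.

\bibitem{tutte}
W.~T. Tutte, How to draw a graph, \emph{Proc. London Math. Soc.} 13 (1963), 743--767.

\end{thebibliography}

\end{document}
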